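\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}
\def\LL{{\mathscr L}}
\def\CA{{\cal A}}
\def\CF{{\cal F}}
\def\RR{{\mathfrak R}}
\def\SSS{{\mathfrak S}}
\def\CC{{\mathfrak C}}
\def\ff{{\mathfrak f}}
\def\zz{{\mathfrak z}}
\def\Ad{\mathrm{Ad}}
\def\Pexp{\mathrm{Pexp}}

\title{Lattice Algebra and Affine Quantum Group Symmetry\\ of $k$-Deformed Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The S-matrices conjectured for the $k$-deformed (or $\lambda$-deformed) principal chiral and symmetric space sigma models have an affine quantum group symmetry. Inverse scattering methods have recovered only its finite-dimensional part, because the Maillet bracket could be put on a lattice only at the poles of the twisting function. We remove this restriction by letting the spectral parameter slide into a pole near the ends of each lattice cell, along the flow of the inverse twisting function. The resulting transport matrices have unambiguous Poisson brackets that close exactly, for any coupling, lattice spacing and simple Lie algebra. They are governed by the trigonometric $r$-matrix, whose argument is the exponential of the integral of the twisting function. It follows that the non-local charges at the two poles generate the whole classical limit of the quantum loop algebra. In the principal chiral case they commute with a Yangian, which reproduces the two factors of the S-matrix. We quantize the lattice algebra and show that its monodromy obeys the relations of the affine quantum group.
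\end{abstract}

\section{Introduction}

The Quantum Inverse Scattering Method (QISM) starts from the Poisson algebra of the transport matrices of a Lax operator. For sigma models this first step already fails. Their Lax operators obey the Maillet bracket, whose $\delta'$ term makes the bracket of two transport matrices depend on the order in which their end points are brought together, and the usual choices violate the Jacobi identity \cite{dVEM,Maillet}. Faddeev and Reshetikhin avoided the problem by changing the Poisson structure \cite{FR}, an idea extended to general groups and to symmetric spaces in \cite{DMV}.

The $k$-deformed sigma models \cite{Sfetsos,HMSbos} are a good place to attack the problem directly, because one knows what answer to expect. Building on work on perturbed WZW models \cite{ABL}, Hollowood, Miramontes and Schmidtt (HMS) conjectured exact S-matrices for them \cite{HMS}. These are invariant under an affine quantum group $U_q(\hat\ff)$ with $q$ a root of unity and, in the principal chiral case, under a commuting Yangian as well. HMS also observed that the Lax operator reduces to a Kac-Moody current at the poles $z_\pm$ of the twisting function. At these two points the lattice current algebra of \cite{AFS} applies, and for $\ff=\mathfrak{su}(n)$ it gives the finite-dimensional quantum group $U_q(\ff)$. They left open the existence of a lattice algebra for other values of the spectral parameter, the algebra of the higher charges, and the extension to other Lie algebras.

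There has been progress since then in several directions. The QISM was applied to the deformed principal chiral model in \cite{AHP}, after passing to an ultra-local limit of its Poisson structure. The Yangian charges of that model were studied in \cite{ISST,FMS}. For a different theory, the Yang-Baxter sigma model, Delduc, Kameyama, Magro and Vicedo constructed Chevalley generators of a $q$-deformed loop algebra and proved their Poisson relations in rank greater than one \cite{DKMV}, following the $SU(2)$ analysis of \cite{KMY}. Those calculations use a Lax operator that is triangular at the poles, and they do not give the brackets of the monodromy matrix as a function of the spectral parameter. Bazhanov, Kotousov and Lukyanov argued that a non-ultra-local $SU(2)$ monodromy can obey the Sklyanin bracket once its spectral parameter is redefined \cite{BKL}. They checked this to fifth order, with a free constant assigned to the ambiguous integrals; see also \cite{KLT}, and \cite{DNN} for an earlier prescription in the undeformed principal chiral model. To our knowledge, the questions of \cite{HMS} have remained open.

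In this paper we answer them by means of a regularization that leaves the Poisson structure untouched. Let $\varphi(z)$ be the twisting function, normalized to have unit residue at $z_+$, and let
\EQ{
\zeta(z)=\exp\int^z\varphi(z')\,dz'\ .
\label{zeta}
}
We cut off the transport matrix by replacing $\zeta$ with $\chi(x)\zeta$, where $\chi$ is a smooth function of compact support. The following results hold for all $0<\lambda<1$, for the principal chiral model on any simple group and for any irreducible symmetric space.
\begin{enumerate}
\item The cut-off transport matrices obey the closed quadratic algebra \eqref{main}, \eqref{braid}, which does not depend on $\chi$. This is a lattice algebra with spectral parameter that holds exactly in the continuum theory.
\item When the cut-off is removed, the conserved charges at $z_\pm$ generate the Poisson limit \eqref{skl} of the quantum loop algebra $U_q(L\ff)$, at all levels and with no additional relations.
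\item In the principal chiral case, the same regularization gives a Yangian that Poisson commutes with these charges, \eqref{yang}.
\item The lattice algebra has the quantization \eqref{qmain}, \eqref{qbraid}. Its monodromy obeys the relations of $U_q(L\ff)$, and the quadratic algebra of \cite{HMS} is the special case $\zeta=\infty$.
\end{enumerate}

Two earlier ideas lie behind the construction. Korotkin and Samtleben found that in dimensionally reduced gravity, where the field equations force the spectral parameter to depend on position, this dependence removes the Maillet ambiguity at infinity and leads to a Yangian \cite{KS}. Position dependent spectral parameters also occur in theories with varying couplings \cite{KSWY}. We keep the couplings constant and use such a dependence purely as a regulator. The second idea is that the primitive of the twisting function is the natural coordinate for the renormalization of line operators and of the couplings \cite{GLVW,LW}.

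We should be clear about the scope of these statements. The first three are results in the classical field theory on the line. The fourth is, like the quantum result of \cite{HMS}, a statement about a lattice algebra. We do not construct its continuum limit or prove the conjectured S-matrices.

In section \ref{s2} we put both classes of models into a common form. Section \ref{s3} introduces the regularization and derives the Poisson algebra of the charges. Section \ref{s4} contains the quantization, and section \ref{s5} some final remarks.

\section{The Deformed Sigma Models}\label{s2}

Following \cite{HMS}, we call the deformed principal chiral model on a simple group $F$ the $k$-PCM, and the deformed sigma model on an irreducible symmetric space $F/G$ the $k$-SSSM. For Type II spaces we take the two levels to be equal. All fields are complexified, so that $\ff$ and $F$ denote the complex Lie algebra and group, and we fix a faithful matrix representation. Let $\CC=\sum_aT^a\otimes T^a$ be the tensor Casimir, with $T^a$ an orthonormal basis of the compact form,\footnote{The invariant form $\langle\,,\rangle$ is minus the one for which long roots have squared length 2.} and set
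\EQ{
\gamma=\frac{2\pi}k\ .
}
Subscripts $1,2$ label tensor factors, $\delta_{xy}=\delta(x-y)$ and $\delta'_{xy}=\partial_x\delta_{xy}$.

The Hamiltonian structure of both theories is that of two commuting Kac-Moody currents $\mathscr J_\pm$ \cite{HMSbos,HMS}. In terms of $K_\pm=\pm\gamma\mathscr J_\pm$,
\EQ{
\{K_{\pm1}(x),K_{\pm2}(y)\}=\pm\gamma\big([\CC,K_{\pm1}(x)]\delta_{xy}+\CC\,\delta'_{xy}\big)\ ,\qquad\{K_{+1},K_{-2}\}=0\ .
\label{km}
}

\subsection{Lax operator and twisting function}

The spatial Lax operator can be written in the affine Gaudin form \cite{Vicedo}
\EQ{
\LL(z)=\frac1{\varphi(z)}\sum_\pm\pm\sum_{j=0}^{T-1}\frac{\sigma^jK_\pm}{z-\omega^jz_\pm}\ ,\qquad
\varphi(z)=c+\sum_\pm\pm\sum_{j=0}^{T-1}\frac1{z-\omega^jz_\pm}\ .
\label{lax}
}
Here $\sigma$ is an automorphism of order $T$ that preserves the form, $\omega=e^{2\pi i/T}$, and $c=0$ unless $T=1$. By construction $\LL(z_\pm)=K_\pm$. The linear problem is $\partial_x\Psi=\LL\Psi$.

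\medskip
\noindent{\bf\underline{$k$-PCM case}:}

\noindent
Take $T=1$, $z_\pm=\mp\nu$ with $\nu=(1-\lambda)/(1+\lambda)$, and $c=(1-\lambda^2)/2\lambda$. Then
\EQ{
\varphi(z)=c\,\frac{1-z^2}{\nu^2-z^2}\ ,\qquad\zeta(z)=\frac{\nu+z}{\nu-z}\,e^{cz}\ .
\label{pcm}
}
Both \eqref{lax} and the Lax operator of \cite{HMS}, after $z\to1/z$, are linear polynomials divided by $1-z^2$ and equal $K_\pm$ at $z_\pm$. They therefore coincide.

\medskip
\noindent{\bf\underline{$k$-SSSM case}:}

\noindent
Take $T=2$, $z_\pm=\lambda^{\mp1/2}$, and let $\sigma$ be the involution that defines $\ff=\ff^{(0)}\oplus\ff^{(1)}$. Then
\EQ{
\LL(z)=\sum_\pm\frac{z^2-z_\mp^2}{z_\pm^2-z_\mp^2}\Big(K_\pm^{(0)}+\frac{z_\pm}zK_\pm^{(1)}\Big)\ ,\qquad\zeta(z)=\frac{1-\lambda z^2}{z^2-\lambda}\ .
\label{sssm}
}
The gauge symmetry is generated by the first class constraint $K_+^{(0)}=K_-^{(0)}$. On the constraint surface, $\LL^{(0)}$ is independent of $z$ and $\LL^{(1)}$ is a combination of $z$ and $1/z$. The values at $z_\pm$ again identify \eqref{sssm} with the Lax operator of \cite{HMS}.

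\medskip
In both cases $\varphi$ has no zero on the real segment $I$ joining $z_+$ to $z_-$, and $\zeta$ maps $I$ bijectively onto $[0,\infty]$. The functions $\zeta$ and $1/\zeta$ are local coordinates at $z_+$ and $z_-$, respectively. We denote the inverse function by $\zz(\zeta)$. It is analytic on $[0,\infty]$ and satisfies
\EQ{
\zz(0)=z_+\ ,\qquad\zeta\,\frac{d\zz}{d\zeta}=\frac1{\varphi(\zz)}\ .
\label{flow}
}

The Maillet bracket follows from \eqref{km}. Let $\CC^j=(1\otimes\sigma^j)\CC=(\sigma^{-j}\otimes1)\CC$. Using $[\CC,K_1]=-[\CC,K_2]$ and the identity
\EQ{
\frac1{(z-s)(w-\omega^js)}=\frac1{w-\omega^jz}\Big(\frac1{z-s}-\frac{\omega^j}{w-\omega^js}\Big)
}
at each of the poles $s$ of $\varphi$ in \eqref{lax}, one finds
\EQ{
\{\LL_1(x,z),\LL_2(y,w)\}=\big([\RR,\LL_1(x,z)]-[\RR^t,\LL_2(x,w)]\big)\delta_{xy}+\SSS\,\delta'_{xy}\ ,
\label{maillet}
}
where $\SSS=\RR+\RR^t$ and
\EQ{
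\RR(z,w)=\frac\gamma{\varphi(w)}\sum_j\frac{\CC^j}{w-\omega^jz}\ ,\qquad
\RR^t(z,w)=-\frac\gamma{\varphi(z)}\sum_j\frac{\omega^j\CC^j}{w-\omega^jz}\ .
\label{RR}
}
The poles at $z=w$ cancel in \eqref{maillet}. In particular, $\SSS$ is analytic on $I\times I$. The property of these matrices on which everything will rest is
\EQ{
\frac1{\varphi(z)}\,\partial_z\RR=\frac1{\varphi(w)}\,\partial_w\RR^t=\frac\gamma{\varphi(z)\varphi(w)}\sum_j\frac{\omega^j\CC^j}{(w-\omega^jz)^2}\ .
\label{key}
}

\subsection{The wave function}

As in \cite{HMS}, the quantum group acts on the wave function $u(x)\in F$, defined by $K_+=\partial_xu\,u^{-1}$. Choose a triangular decomposition of $\ff$, with root vectors normalized by $\langle E_\alpha,E_{-\alpha}\rangle=1$, and define
\EQ{
r^\pm=\frac\gamma2(r_0\pm\CC)\ ,\qquad r_0=\sum_{\alpha>0}\big(E_\alpha\otimes E_{-\alpha}-E_{-\alpha}\otimes E_\alpha\big)\ .
}
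Then $r^\pm\in\mathfrak b_\pm\otimes\mathfrak b_\mp$ solve the classical Yang-Baxter equation, $r^-_{12}=-r^+_{21}$ and $r^+-r^-=\gamma\CC$. The wave function commutes with $K_-$ and has the exchange bracket \cite{Faddeev,HMS}
\EQ{
\{u_1(x),u_2(y)\}=u_1(x)u_2(y)\,\Pi_{xy}\ ,\qquad
\Pi_{xy}=\begin{cases}-r^+&x>y\ ,\\-r^-&x<y\ .\end{cases}
\label{exch}
}
At distinct points the Jacobi identity is the Yang-Baxter equation for $r^+$. Since the kernel is bounded, the identity also holds after smearing.

From $\delta K_+=u\,\partial_x(u^{-1}\delta u)\,u^{-1}$ and $\partial_x\Pi_{xy}=-\gamma\CC\delta_{xy}$ one recovers \eqref{km}, together with $\{K_{+1}(x),u_2(y)\}=-\gamma\CC u_2\delta_{xy}$. Inserting this into \eqref{lax} gives
\EQ{
\{\LL_1(x,z),u_2(y)\}&=-\RR^t(z,z_+)\,u_2\,\delta_{xy}\ ,\\
\{u_1(x),\LL_2(y,w)\}&=\RR(z_+,w)\,u_1\,\delta_{xy}\ .
\label{Lu}
}
Both coefficients, $\RR^t(z,z_+)$ and $\RR(z_+,w)$, are analytic on $I$ and equal $\gamma\CC$ at $z_+$.

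We call a functional \emph{regular} if its variation has the form $\int dx\,(\langle\alpha,u^{-1}\delta u\rangle+\langle\beta,\delta K_-\rangle)$, with $\alpha$ and $\beta$ smooth and of compact support. The bracket of two regular functionals needs no prescription. A transport matrix with sharp end points is not regular, and this is the source of the Maillet ambiguity.

\section{Affine Poisson-Lie group symmetry}\label{s3}

We now construct regular functionals that approximate the transport matrices, compute their brackets, and identify the algebra that remains when the regulator is removed.

\subsection{Flowing the spectral parameter}\label{s31}

Let $\chi$ be a smooth function of compact support with $0\leq\chi\leq1$. For $0\leq\zeta<\infty$ define
\EQ{
\CA(x,\zeta)=\LL\big(x,\zz(\chi(x)\zeta)\big)\ .
\label{A}
}
This is the Lax operator where $\chi=1$, and the Kac-Moody current $K_+$ where $\chi=0$. Its gauge transform by the wave function,
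\EQ{
\hat\CA=u^{-1}\CA u-u^{-1}\partial_xu=u^{-1}(\CA-K_+)u\ ,
}
is a local expression whose coefficients vanish outside the support of $\chi$. Hence the matrix elements of
\EQ{
W(\zeta)=\Pexp\int dx\,\hat\CA(x,\zeta)=u(x_+)^{-1}\,\Pexp\Big[\int_{x_-}^{x_+}dx\,\CA(x,\zeta)\Big]\,u(x_-)
\label{W}
}
are regular functionals. Here $x_\mp$ are any points to the left and right of the support. Note that $W(0)=1$. In the $k$-SSSM, a gauge transformation acts on $\LL(z)$ as on a connection for every $z$, and on $u$ by left multiplication. So $W$ is gauge invariant, and its brackets descend to the reduced phase space.

Take two values $\zeta_1\neq\zeta_2$, the first attached to the tensor factor 1 and the second to the factor 2. Consider the trajectories $z(t)=\zz(t\zeta_1)$ and $w(t)=\zz(t\zeta_2)$, with $0\leq t\leq1$. By \eqref{flow}, $1/\varphi(z)$ and $1/\varphi(w)$ vanish at $t=0$, while $w-z$ has a simple zero there and no other. Therefore $\RR$ and $\RR^t$ are smooth functions of $t$ on the closed interval. Only the term $j=0$ survives at $t=0$, where
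\EQ{
\RR\big|_{t=0}=\frac{\gamma\zeta_2}{\zeta_2-\zeta_1}\,\CC\ ,\qquad\RR^t\big|_{t=0}=\frac{\gamma\zeta_1}{\zeta_1-\zeta_2}\,\CC\ .
\label{limits}
}
Moreover, $t\dot z=1/\varphi(z)$ and $t\dot w=1/\varphi(w)$, so \eqref{key} says that $\dot z\,\partial_z\RR=\dot w\,\partial_w\RR^t$. It follows that
\EQ{
\frac{d\RR}{dt}=\dot z\,\partial_z\RR+\dot w\,\partial_w\RR=\dot w\,\partial_w\SSS\ .
\label{dR}
}
This holds for $t>0$, and at $t=0$ by continuity. In the same way, the coefficient of $\delta_{xy}$ in \eqref{maillet} keeps its form at $t=0$, with the values \eqref{limits}.

Now put $t=\chi(x)$, and write $\RR(x)$ and $\RR^t(x)$ for the resulting smooth functions of $x$. The bracket of $\CA_1(x)$ with $\CA_2(y)$ contains the term $\SSS(z(x),w(y))\delta'_{xy}$. Applying $f(x,y)\delta'_{xy}=f(x,x)\delta'_{xy}+\partial_yf(x,y)\,\delta_{xy}$ twice, and using \eqref{dR}, we get
\EQ{
\SSS(z(x),w(y))\,\delta'_{xy}&=\big(\RR(x)+\RR^t(x)\big)\delta'_{xy}+\partial_x\RR(x)\,\delta_{xy}\\&=\big(\RR(y)+\RR^t(x)\big)\delta'_{xy}\ .
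}
The whole bracket is therefore a sum of covariant derivatives,
\EQ{
\{\CA_1(x),\CA_2(y)\}=D_x\big(\RR\,\delta_{xy}\big)-D_y\big(\RR^t\,\delta_{xy}\big)\ ,
\label{total}
}
with $D_x=\partial_x-[\CA_1(x),\cdot\,]$ and $D_y=\partial_y-[\CA_2(y),\cdot\,]$.

This is the reason for the choice \eqref{A}. For arbitrary profiles $z(x)$ and $w(x)$, the right-hand side of \eqref{total} would acquire a bulk term equal to \eqref{key} times $(\varphi(w)\partial_xw-\varphi(z)\partial_xz)\delta_{xy}$. That term is absent precisely when $\zeta(z(x))/\zeta(w(x))$ is constant.

\subsection{The lattice Poisson algebra}\label{s32}

Let $\hat D_x$ and $\hat D_y$ be the covariant derivatives built from $\hat\CA$. The variation of the dressed connection is $\delta\hat\CA=u^{-1}\delta\CA\,u-\hat D(u^{-1}\delta u)$. Combining \eqref{exch}, \eqref{Lu} and \eqref{total} then gives
\EQ{
\{\hat\CA_1(x),\hat\CA_2(y)\}=\hat D_x\big(P\,\delta_{xy}\big)-\hat D_y\big(P^t\delta_{xy}\big)+\hat D_x\hat D_y\Pi_{xy}\ ,
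\label{hatA}
}
where
\EQ{
P(x)&=\Ad_{u_1u_2}^{-1}\big(\RR(x)-\RR(z_+,w(x))\big)\ ,\\
P^t(x)&=\Ad_{u_1u_2}^{-1}\big(\RR^t(x)-\RR^t(z(x),z_+)\big)\ .
}
Outside the support of $\chi$, \eqref{limits} and the invariance of $\CC$ show that these are constants:
\EQ{
P=P_0\equiv\frac{\gamma\zeta_1}{\zeta_2-\zeta_1}\,\CC\ ,\qquad P^t=P^t_0\equiv\frac{\gamma\zeta_2}{\zeta_1-\zeta_2}\,\CC\ .
}
As a check, $P_0+P_0^t=-\gamma\CC$ and $\partial_x\partial_y\Pi_{xy}=\gamma\CC\delta'_{xy}$, so \eqref{hatA} vanishes there, as it must.

Let $\psi(x)=\Pexp\int_{-\infty}^x\hat\CA$, which equals $1$ to the left of the support and $W$ to the right. Since $W^{-1}\delta W=\int dx\,\psi^{-1}\delta\hat\CA\,\psi$, we have
\EQ{
W_1^{-1}W_2^{-1}\{W_1,W_2\}=\int dx\,dy\ \Ad^{-1}_{\psi_1(x)\psi_2(y)}\{\hat\CA_1(x),\hat\CA_2(y)\}\ .
}
The conjugation turns $\hat D_x$ and $\hat D_y$ into ordinary derivatives. The integrand is a distribution of compact support, so it can be integrated over any rectangle $[x_-,x_+]\times[y_-,y_+]$ that contains this support in its interior. We take $x_-<y_-$ and $y_+<x_+$.\footnote{Equivalently, one can use smooth test functions whose four steps have disjoint supports.} The first term of \eqref{hatA} then contributes nothing, because $\delta(x_\pm-y)=0$ on the range of $y$. The second term is evaluated at $y=y_\pm$, and the third at the four corners. The result is
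\EQ{
W_1^{-1}W_2^{-1}\{W_1,W_2\}={}&-\Ad^{-1}_{W_1W_2}P_0^t+P_0^t\\&-\Ad^{-1}_{W_1W_2}r^++\Ad^{-1}_{W_1}r^++\Ad^{-1}_{W_2}r^--r^-\ .
\label{corners}
}
Now introduce the trigonometric $r$-matrix
\EQ{
r(\zeta_1,\zeta_2)=\frac{\zeta_2\,r^+-\zeta_1\,r^-}{\zeta_2-\zeta_1}=\frac\gamma2\Big(r_0+\frac{\zeta_2+\zeta_1}{\zeta_2-\zeta_1}\,\CC\Big)\ .
\label{trig}
}
It satisfies $r=r^--P_0^t=r^++P_0$. Multiplying \eqref{corners} by $W_1W_2$, we arrive at our basic result:
\EQ{
\boxed{\ \{W_1(\zeta_1),W_2(\zeta_2)\}=[r,W_1W_2]-[r^+,W_2]\,W_1-[r^-,W_1]\,W_2\ }
\label{main}
}
With the opposite nesting of the two intervals, the first term of \eqref{hatA} contributes instead of the second, and the relation $r=r^++P_0$ leads to the same formula. The pole at $\zeta_1=\zeta_2$ is only apparent, since $\CC$ commutes with $W_1(\zeta)W_2(\zeta)$.

To obtain a lattice, choose points $x_0<x_1<\dots<x_N$ and a function $\chi_n$ supported inside each open cell $(x_{n-1},x_n)$. Call the corresponding matrices $W^{[n]}(\zeta)$. Each of them obeys \eqref{main}. For two different cells, $x$ never equals $y$, so only the term $\hat D_x\hat D_y\Pi_{xy}$ is present and $\Pi_{xy}$ is constant. Evaluating it at the four corners gives
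\EQ{
\{W^{[m]}_1,W^{[n]}_2\}=\big[W_1^{[m]},[r^+,W_2^{[n]}]\big]\ ,\qquad m>n\ .
\label{braid}
}
The product $W^{[N]}\cdots W^{[1]}$ is the matrix \eqref{W} for $\chi=\sum_n\chi_n$, so it obeys \eqref{main} too.

Equations \eqref{main} and \eqref{braid} define a quadratic algebra of the type considered in \cite{FM}. They hold for cells of any size, and they contain neither the profiles $\chi_n$ nor the coupling $\lambda$. The model enters only through the function $\zeta(z)$. Notice also that $r_0$ appears only in the combination $[W_1,[r_0,W_2]]$. It therefore drops out of the brackets of conjugation invariant functions, such as traces of products of the $W$'s, which depend on the currents alone.

\subsection{The conserved charges}\label{s33}

We remove the regulator by letting $\chi_n\to1$ pointwise on the cell. The connection $\hat\CA$ is bounded by a constant times $|K_+|+|K_-|$, so by dominated convergence
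\EQ{
W^{[n]}(\zeta)\to u(x_n)^{-1}\,\Pexp\Big[\int_{x_{n-1}}^{x_n}dx\,\LL(x,z)\Big]\,u(x_{n-1})\ ,\qquad z=\zz(\zeta)\ .
\label{sharp}
}
For integrable currents that decay at infinity, the same is true on the whole line. With $m(z)$ the monodromy matrix, the limit is
\EQ{
W(\zeta)=u(-\infty)^{-1}\,m(z_+)^{-1}m(z)\,u(-\infty)\ .
\label{mono}
}
The time component of the Lax connection vanishes at infinity, so $m(z)$ and $u(-\infty)$ are conserved, and so is $W$. Apart from the conjugation by $u(-\infty)$, \eqref{mono} is the generating function of the non-local charges written down in \cite{HMS}.

Every iterated bracket of the regulated matrices is a polynomial in these matrices, with coefficients independent of $\chi$. All such brackets therefore have limits, which are again given by \eqref{main} and \eqref{braid} and which satisfy the Jacobi identity. We take these limits as the definition of the brackets of \eqref{sharp} and \eqref{mono}.

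After the limit, $W$ is analytic on the whole of $[0,\infty]$, and the right-hand sides of \eqref{main} and \eqref{braid} are analytic on $[0,\infty]^2$. We may therefore expand at both poles:
\EQ{
W^+(\zeta)=1+O(\zeta)\in F[[\zeta]]\ ,\qquad W^-(\zeta)=M+O(\zeta^{-1})\in F[[\zeta^{-1}]]\ .
}
The brackets hold for all choices of signs, with $r$ expanded in $\zeta_1/\zeta_2$ for the pair $(W_1^+,W_2^-)$.\footnote{At $\zeta=\infty$ the order matters: we first remove the regulator and then expand.} The matrix $M$ is a topological charge. Indeed, the definition of the currents in \cite{HMS} implies that $K_-$ is the gauge transform of $K_+$ by the Lagrangian field $\CF$. Hence $M=\hat\CF(\infty)\hat\CF(-\infty)^{-1}$ with $\hat\CF=u^{-1}\CF u$.

As an illustration, write $W^+=\exp(\zeta Q+\zeta^2Q'+\cdots)$. The coefficient of $\zeta_1\zeta_2$ in \eqref{main} is
\EQ{
\{Q_1,Q_2\}=-\gamma\,[\CC,Q'_1]+\frac\gamma2\big[Q_1,[r_0,Q_2]\big]\ .
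\label{QQ}
}
This gives a simple test of \eqref{zeta}. In the $k$-PCM, rescale $\zeta$ so that $\zeta\approx z-z_+$, and let $\LL=K_++\zeta(aK_++bK_-)+\zeta^2(a'K_++b'K_-)+\cdots$. A direct computation from \eqref{km} and \eqref{Lu} shows that the local term in $\{Q_1,Q_2\}$ containing $K_-$ has the coefficient $-\gamma(b^2+2ab)$, so \eqref{QQ} requires $b'=b^2+2ab$. Expanding \eqref{lax} with \eqref{pcm} gives $b=1/2\nu$, $a=-c-b$, and precisely this value of $b'$.

Next we show that \emph{the charges satisfy no relations other than $W^+(0)=1$}. Truncate the expansions at $z_+$ and $z_-$ at some finite order. The transport matrix of a cell then lies in a connected finite-dimensional Lie group $J$, the product of the two groups of jets. By placing bumps of the currents one after another, we can produce any finite product of exponentials of Lax operators with constant $K_\pm$. So the transport matrices fill out $J$, provided that these constant Lax operators generate the Lie algebra of $J$.

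\medskip
\noindent{\bf\underline{$k$-PCM case}:}

\noindent
Write $\LL=f_+K_++f_-K_-$. Since $[\ff,\ff]=\ff$, the Lie algebra generated is $\ff$ tensored with the polynomials in $f_\pm$ without constant term. The function $f_\pm$ equals $1$ at $z_\pm$ and has a simple zero at $z_\mp$. Hence some such polynomial in $f_\pm$ has the jet $1$ at $z_\pm$ and the jet $0$ at $z_\mp$. Multiplying it by powers of $f_\mp$ gives all the jets at $z_\pm$.

\medskip
\noindent{\bf\underline{$k$-SSSM case}:}

\noindent
On the constraint surface the constant Lax operators span $\ff^{(0)}\oplus z\ff^{(1)}\oplus z^{-1}\ff^{(1)}$. For an irreducible symmetric space, $[\ff^{(1)},\ff^{(1)}]=\ff^{(0)}$ and $[\ff^{(0)},\ff^{(1)}]=\ff^{(1)}$, so they generate the whole twisted loop algebra. Because $z_+^2$ and $z_-^2$ are distinct and non-zero, an even or odd Laurent polynomial can have arbitrary jets at $z_\pm$.

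\medskip
In both cases, then, the coefficients of $W^{[n]\pm}$ can be given arbitrary values to any finite order, independently in each cell, subject only to $W^{[n]+}(0)=1$.

\subsection{The affine quantum group}\label{s34}

Let $B_\pm\subset F$ be the Borel subgroups. Consider the pairs $L^\pm(\zeta)\in F[[\zeta^{\pm1}]]$ such that $L^+(0)\in B_+$ and $L^-(\infty)\in B_-$ have mutually inverse Cartan parts. Give them the Sklyanin bracket
\EQ{
\{L_1(\zeta_1),L_2(\zeta_2)\}=[r(\zeta_1,\zeta_2),L_1L_2]\ ,
\label{skl}
}
for all choices of signs. They form the Poisson-Lie group dual to the loop algebra $L\ff$. Its algebra of functions is the commutative limit of $U_q(L\ff)$, the affine quantum group at level zero \cite{Drinfeld,RS,BK}. We now show that the lattice algebra is $N$ commuting copies of \eqref{skl} in disguise. The change of variables is the spectral parameter version of one used for flat connections in \cite{AM}.

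Take commuting copies $L^{[n]}$ of \eqref{skl} and set
\EQ{
X^{[n]}=L^{[n]+}(0)\ ,\qquad Z^{[n]}=X^{[n]}\cdots X^{[1]}\ ,\qquad
W^{[n]}=(Z^{[n]})^{-1}L^{[n]}Z^{[n-1]}\ ,
\label{change}
}
with $Z^{[0]}=1$. The tensors $r$ and $r^+$ differ by a multiple of $\CC$, so each $X^{[n]}$ is a $\zeta$-independent solution of \eqref{skl}. A product of commuting solutions is a solution. Hence $L^{[n]}Z^{[n-1]}=ZW$ obeys \eqref{skl}, where we abbreviate $Z=Z^{[n]}$ and $W=W^{[n]}$. Setting $\zeta_1=0$, and then exchanging the two factors, gives
\EQ{
\{Z_1,W_2\}=Z_1[r^+,W_2]\ ,\qquad\{W_1,Z_2\}=Z_2[r^-,W_1]\ .
\label{ZW}
}
With these, the Leibniz rule applied to $\{Z_1W_1,Z_2W_2\}$ reads
\EQ{
[r,Z_1Z_2W_1W_2]={}&[r,Z_1Z_2]W_1W_2\\&+Z_1Z_2\big([r^+,W_2]W_1+[r^-,W_1]W_2+\{W_1,W_2\}\big)\ ,
}
which is \eqref{main}.

For $m>n$, write $W^{[m]}=(Z^{[m-1]})^{-1}\,v\,Z^{[m-1]}$, where $v=(X^{[m]})^{-1}L^{[m]}$ commutes with $W^{[n]}$. The first relation in \eqref{ZW} remains true with $Z^{[m-1]}$ in place of $Z^{[n]}$, since the extra factors also commute with $W^{[n]}$. This gives \eqref{braid}. So \eqref{change} is a Poisson map.

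The map can be inverted by the Gauss decomposition
\EQ{
W^{[n]-}(\infty)\cdots W^{[1]-}(\infty)=(Z^{[n]})^{-1}\bar Z^{[n]}\ ,\qquad Z^{[n]}\in B_+\ ,\quad\bar Z^{[n]}\in B_-\ ,
}
in which $Z^{[n]}$ and $\bar Z^{[n]}$ have inverse Cartan parts. It exists on a dense open set, and is unique up to the choice of a square root in the Cartan torus. On that set \eqref{change} is a finite covering, so its local inverses are Poisson maps as well. Thus the variables $L^{[n]}=Z^{[n]}W^{[n]}(Z^{[n-1]})^{-1}$ of the field theory are \emph{ultra-local}.

For the whole line, we factorize the topological charge as $M=Z^{-1}\bar Z$ and conclude that
\EQ{
L^\pm(\zeta)=Z\,W^\pm(\zeta)
}
are conserved and obey \eqref{skl}. By section \ref{s33} they satisfy no further relations. So the non-local charges generate the full Poisson limit of $U_q(L\ff)$. If the line is divided into cells, then $L=L^{[N]}\cdots L^{[1]}$, which is the coproduct of that algebra. In the $k$-SSSM the symmetry is based on the \emph{untwisted} loop algebra of $\ff$, although the Lax operator lives in a twisted one. This agrees with the S-matrices proposed in \cite{HMS}.

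\subsection{The Yangian of the $k$-PCM, and other models}\label{s35}

In the $k$-PCM, the form $\varphi\,dz$ also has a double pole at $z=\infty$, where $\LL$ vanishes. On the ray $z<-1$ we have $\zeta=-e^p$, with
\EQ{
p(z)=cz+\log\frac{z+\nu}{z-\nu}\ .
}
This function increases from $-\infty$ to $p(-1)<0$. Our regulator acts as $p\to p+\log\chi$, and on this ray it drives $z$ to $-\infty$.

Choose $\chi=e^{1-1/t}$, with $t=t(x)$ smooth, of compact support and valued in $[0,1]$. At infinity, $1/z$ is an analytic function of $1/p$. So $1/z$ is smooth along the trajectories on the ray, up to and including $t=0$, and the trajectories in $I$ remain smooth too. The derivation of \eqref{total} then applies to any pair of trajectories. The transport matrix $Y(p)=\Pexp\int\CA$ of a trajectory on the ray is regular without any dressing.

If both trajectories lie on the ray, then $\varphi\to c$ and $w-z\to(p_2-p_1)/c$ as $t\to0$. So $\RR$ and $\RR^t$ are smooth in $t$, and $\RR=-\RR^t=\gamma\CC/(p_2-p_1)$ at $t=0$. Integrating \eqref{total} over the rectangle of section \ref{s32} gives the first bracket in \eqref{yang} below.

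If instead $z$ lies in $I$ and $w$ on the ray, then $\RR$, $\RR^t$ and $\RR(z_+,w)$ are analytic in $z$ and $1/w$, and they vanish at $w=\infty$. Consequently
\EQ{
\{\hat\CA_1(x),\CA_2(y)\}=\hat D_x\Big(\Ad_{u_1}^{-1}\big(\RR-\RR(z_+,w)\big)\delta_{xy}\Big)-D_y\Big(\Ad_{u_1}^{-1}\RR^t\,\delta_{xy}\Big)
}
consists of derivatives of compactly supported distributions, and contributes nothing to the integral. Altogether,
\EQ{
\{Y_1(p_1),Y_2(p_2)\}=\Big[\frac{\gamma\,\CC}{p_2-p_1},Y_1Y_2\Big]\ ,\qquad\{W_1(\zeta),Y_2(p)\}=0\ .
\label{yang}
}

As $\chi\to1$, $Y(p)$ tends to the monodromy matrix, whose expansion at $z=\infty$ gives the Yangian charges of \cite{ISST}. The argument of section \ref{s33} extends to include the jets at $\infty$, where $f_\pm$ have simple zeros, so these charges are independent of the previous ones. The charges of the $k$-PCM therefore generate the Poisson limit of $U_q(L\ff)\otimes Y(\ff)$. The $r$-matrices of the two factors are trigonometric and rational functions of differences of the same variable $\int\varphi\,dz$. This is the structure of the conjectured S-matrix, which is a product of a trigonometric and a rational factor with a common rapidity.

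The derivation of \eqref{main} used only the invariance of $\CC$, the Maillet form \eqref{maillet} and \eqref{RR}, and the brackets \eqref{exch} and \eqref{Lu} attached to one simple pole. It therefore holds, at least for small $\zeta$, in any affine Gaudin model with such a pole. It also holds for Lie superalgebras with an invariant form and a triangular decomposition, once the tensor products are graded. In particular, the extended Lax operator of the deformed $\text{AdS}_5\times S^5$ superstring \cite{HMSfer}, as written in \cite{Schmidtt}, is \eqref{lax} with $T=4$, up to conventions for signs and for labelling the poles. So \eqref{main} and \eqref{braid} hold there, with $\zeta\propto(z_+^4-z^4)/(z^4-z_-^4)$, before the world sheet constraints are imposed. We have not studied the effect of those constraints.

\section{Quantum lattice algebra}\label{s4}

The change of variables \eqref{change} tells us how to quantize. Let $q=e^{i\pi/k}(1+O(k^{-2}))$, regarded for now as a formal series in $1/k$. We need the following standard facts about $U_q(L\ff)$ \cite{Drinfeld,RS,FrR}. Evaluate the universal $R$-matrix on a finite-dimensional module $V$, with the spectral parameter in the homogeneous gradation.\footnote{For some $\ff$, such as $E_8$, a non-trivial $V$ is necessarily reducible under $U_q(\ff)$. Nothing below depends on the choice of $V$, and the auxiliary factors can equally be left universal.} This gives a numerical matrix $R(\zeta_1,\zeta_2)$, which is a series in $\zeta_1/\zeta_2$, and invertible matrices $L^\pm(\zeta)$, which are series in $\zeta^{\pm1}$ with coefficients in $U_q(L\ff)$. They satisfy
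\EQ{
R(\zeta_1,\zeta_2)\,L_1(\zeta_1)L_2(\zeta_2)=L_2(\zeta_2)L_1(\zeta_1)\,R(\zeta_1,\zeta_2)
\label{RLL}
}
for the signs $(+,+)$, $(-,-)$ and $(+,-)$. The constant terms $L^+(0)$ and $L^-(\infty)$ are the triangular generators of $U_q(\ff)$. We write $R^+=R(0,\zeta)$ and $R^-=(R^+_{21})^{-1}$. Finally,
\EQ{
R=1-i\,r+O(k^{-2})\ ,\qquad R^\pm=1-i\,r^\pm+O(k^{-2})\ ,
\label{semi}
}
so that \eqref{RLL} quantizes \eqref{skl} under the rule $[\,\cdot\,,\cdot\,]\to i\{\,\cdot\,,\cdot\,\}$.

We define the quantum lattice variables $W^{[n]\pm}$ by \eqref{change}, where the $L^{[n]\pm}$ are now the generators of the $N$ factors of $U_q(L\ff)^{\otimes N}$. They belong to an associative algebra by construction, so there is no consistency condition to check. It remains to find their relations.

Sending $\zeta_1,\zeta_2\to0$ at fixed ratio in \eqref{RLL} shows that $X=L^+(0)$ satisfies $RX_1X_2=X_2X_1R$, and the same relation with $R^\pm$ in place of $R$. Hence every $Z^{[n]}$ does too, and $L^{[n]}Z^{[n-1]}=ZW$ satisfies \eqref{RLL}. Setting $\zeta_1=0$ gives $R^+Z_1Z_2W_2=Z_2W_2Z_1R^+$. This relation, and the one obtained by exchanging the two factors, can be written as
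\EQ{
W_2Z_1=Z_1\,R^+W_2(R^+)^{-1}\ ,\qquad W_1Z_2=Z_2\,(R^-)^{-1}W_1R^-\ .
\label{qZW}
}
We use them to move the $Z$'s to the left in $R\,Z_1W_1Z_2W_2=Z_2W_2Z_1W_1R$, and then cancel the common factor $Z_2Z_1$. The result is the relation within one cell,
\EQ{
\boxed{\ R\,(R^-)^{-1}\,W_1(\zeta_1)\,R^-\,W_2(\zeta_2)=R^+\,W_2(\zeta_2)\,(R^+)^{-1}\,W_1(\zeta_1)\,R\ }
\label{qmain}
}
for the same three choices of signs.

For $m>n$, the matrix $v_1=(X_1^{[m]})^{-1}L_1^{[m]}$ commutes with $W_2^{[n]}$. We conjugate both by $Z_1^{[m-1]}$, for which the first relation in \eqref{qZW} still holds. This gives
\EQ{
\big[\,W_1^{[m]}\,,\,R^+W_2^{[n]}(R^+)^{-1}\big]=0\ ,\qquad m>n\ .
\label{qbraid}
}
Inserting \eqref{semi} into \eqref{qmain} and \eqref{qbraid} reproduces \eqref{main} and \eqref{braid} at first order. We have therefore quantized the lattice algebra of the field theory, for every $\ff$ and at all orders in the expansions around both poles.

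The quantum monodromy is $W=W^{[N]}\cdots W^{[1]}$. The product telescopes, and
\EQ{
Z^{[N]}\,W^\pm(\zeta)=L^{[N]\pm}(\zeta)\cdots L^{[1]\pm}(\zeta)\ .
}
The right-hand side is the iterated coproduct of the generators of $U_q(L\ff)$, so it obeys \eqref{RLL}. In particular, $W$ obeys \eqref{qmain} for every $N$: the affine quantum group does not depend on the lattice spacing.

To see the finite-dimensional quantum group, take the constant term of \eqref{qmain} for the signs $(-,-)$ and exchange the two factors. The matrix $M=W^-(\infty)$ then satisfies
\EQ{
M_1R^-M_2(R^-)^{-1}=R^+M_2(R^+)^{-1}M_1\ .
}
This is the quadratic algebra from which $U_q(\ff)$ was extracted in \cite{HMS}. There it was obeyed by the monodromy at one pole on a circle. On the line it is obeyed by the ratio of the monodromies at the two poles.

The classical theory fixes only the leading behaviour $q\approx e^{i\pi/k}$. The analysis of the lattice current algebra in \cite{AFS,HMS} and the S-matrices call for $q=e^{i\pi/(k+c_2(F))}$, with $c_2(F)$ the dual Coxeter number, and we have not rederived this shift. For $\ff=\mathfrak{su}(n)$ one can take
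\EQ{
R&\propto\zeta_2R^+-\zeta_1R^-\ ,\\
R^+&=q\sum_ie_{ii}\otimes e_{ii}+\sum_{i\neq j}e_{ii}\otimes e_{jj}+(q-q^{-1})\sum_{i<j}e_{ij}\otimes e_{ji}\ .
}
The normalizations of $R$ and $R^\pm$ cancel in \eqref{qmain} and \eqref{qbraid}. These relations then have coefficients that are Laurent polynomials in $q$, and they can be specialized to the root of unity. The same applies to the vector representations of the other classical algebras, with a fractional power of $q$ where needed \cite{Jimbo}.

\section{Conclusions}\label{s5}

We have shown that the Maillet bracket of the $k$-deformed sigma models has an exact lattice regularization away from the poles of the twisting function. Moving the spectral parameter along the flow of $1/\varphi$ reduces all the non-ultra-locality to that of one Kac-Moody current, which the exchange algebra of the wave function takes care of. The charges then generate the Poisson limit of $U_q(L\ff)$, together with a commuting Yangian in the $k$-PCM, and the affine quantum group is realized in the quantized lattice algebra. These are the symmetries of the S-matrices conjectured in \cite{HMS}.

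The brackets of an unregulated monodromy matrix always depend on a scheme. Ours do not depend on the profile of the cut-off, but they do differ from those of Maillet's symmetric prescription. The function $\zeta(z)$ also differs from the rational redefinition proposed in \cite{BKL}, so we have not proved the conjecture made there. What distinguishes the present scheme is that it uses only regular functionals of the original phase space, and that their algebra closes before any limit is taken.

There is also an indication that $\zeta$ is the variable seen by the S-matrix. The ratio $\varrho$ of its values at the two zeros of $\varphi\,dz$ is $e^{2c}/\lambda^2$ for the $k$-PCM and $1/\lambda^2$ for the $k$-SSSM. The one-loop beta functions quoted in \cite{HMS} are $-(2c_2(F)/k)\lambda^2/(1+\lambda)^2$ and $-(c_2(F)/k)\lambda$, respectively. In both cases they give
\EQ{
\mu\frac{d\log\varrho}{d\mu}=\frac{2c_2(F)}k\ ,
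}
an instance of the linear running of the periods of $\varphi\,dz$ discussed in \cite{LW}. This suggests that $\log\zeta$ is $c_2(F)/k$ times a rapidity. To establish this, and with it the S-matrices, one would need to construct a Hamiltonian for the algebra of section \ref{s4} and control its continuum limit. That problem remains open, as does the quantization in the superstring case.

\end{document}
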